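\documentclass[11pt]{amsart}
\usepackage[textwidth=13.3cm,textheight=22.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmnn}{Theorem}

\newcommand{\homsp}{\mathcal X}
\newcommand{\compact}{\mathcal K}
\newcommand{\horo}{\mathcal H}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Sharpness of the bound on escaping entropy]{A short proof of the sharpness of the bound on escaping entropy in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a diagonal flow on a noncompact finite volume quotient of a semisimple Lie group of real rank $1$, Kadyrov and Pohl showed that the inequality of Einsiedler, Kadyrov and Pohl between entropy and escape of mass is sharp. We give a short proof of their theorem. The extremal measures are obtained from the Bruhat decomposition, a volume count and the variational principle. No mixing, shadowing lemma, symbolic coding or equilibrium state is needed.
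\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a nonuniform lattice in a connected semisimple Lie group $G$ with finite center and of $\R$-rank $1$, and put $\homsp:=\Gamma\backslash G$. We fix $a\in G$ such that $\Ad_a$ is diagonalizable over $\R$ and study the map
\[
 T\colon\homsp\to\homsp,\quad x\mapsto xa.
\]
The metric entropy of $T$ is maximized by the Haar probability measure $m$. We assume that $a$ has infinite order, since otherwise $h_m(T)=0$ and Theorem~\ref{thm:main} below has no meaning. Einsiedler, Kadyrov and Pohl bounded the entropy that escaping mass can carry.

\begin{thmnn}[{\cite[Theorem~A]{EKP}}]
If $T$-invariant probability measures $\mu_j$ on $\homsp$ converge weak* to a measure $\nu\neq0$, then
\begin{equation}\label{eq:EKP}
 \limsup_{j\to\infty}h_{\mu_j}(T)\le \nu(\homsp)\,h_{\nu/\nu(\homsp)}(T)+\tfrac12\big(1-\nu(\homsp)\big)\,h_m(T).
\end{equation}
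\end{thmnn}

The purpose of this article is to give a short proof of the following theorem of Kadyrov and Pohl, by which the constant $\tfrac12$ cannot be lowered.

\begin{thm}[{\cite[Theorem~1.1]{KP}}]\label{thm:main}
Let $\tfrac12h_m(T)\le c\le h_m(T)$. Then there are $T$-invariant probability measures $\nu_j$ on $\homsp$ which converge weak* to a measure $\nu$ and satisfy
\[
 \lim_{j\to\infty}h_{\nu_j}(T)=c\quad\text{and}\quad \nu(\homsp)=\frac{2c}{h_m(T)}-1.
\]
\end{thm}

The limit $\nu$ will be a multiple of $m$, so that \eqref{eq:EKP} becomes an equality. The construction of the measures does not depend on \eqref{eq:EKP}. As in \cite{KP}, this inequality is used only at the very end, to turn a lower limit into a limit. The bounds on Hausdorff dimension which are also given in \cite{KP} are not treated here.

We keep the plan of \cite{KP}, which goes back to Kadyrov \cite{Kad}: find about $e^{h_m(T)R/2}$ cusp excursions of length $R$, concatenate them, apply the variational principle, and take convex combinations with $m$. The simplification lies in the first two steps. In \cite{KP} the excursions are computed in explicit coordinates and start at prescribed points. They are joined by means of topological mixing and a shadowing lemma, and the resulting errors in all directions of $G$ are controlled by an induction. We let each excursion start wherever the previous one has ended. This is possible because there is a compact set in which \emph{every} point has enough unstable displacements that lead into the cusp and back to the same set at time exactly $R$ (Lemma~\ref{lem:branch}). All corrections then lie in the unstable subgroup, where a geometric series bounds them.

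Cantor sets in unstable leaves are a classical tool, see Kleinbock and Margulis \cite{KM}. Infinite products of contracted unstable elements occur in \cite{KP} as well, and the Bruhat decomposition underlies Dani's description of divergent orbits in rank one \cite{Dani}. For geodesic flows on negatively curved manifolds, escaping measures of the largest possible entropy were found by Iommi, Riquelme and Velozo \cite{IRV} for extended Schottky groups, using symbolic dynamics, and by Riquelme and Velozo \cite[Theorem~1.3]{RV} for geometrically finite manifolds, using pressure and equilibrium states. Velozo \cite{Vel} removed the assumption of geometric finiteness. For spaces of lattices we refer to \cite{Kad,Kim}.

\section{Preliminaries}

\textbf{Normalization.} As in \cite{EKP,KP}, we suppose that $a=a_1$ for a nontrivial $\R$-diagonalizable one-parameter subgroup $A=\{a_t\mid t\in\R\}$. This is no restriction. Indeed, $\log\Ad_{a^2}$ is a derivation, hence of the form $\ad Y$, and $a^2\exp(-Y)$ is central. So some power $a^q$ lies in $\exp(\R Y)$. Theorem~\ref{thm:main} for $T^q$ implies the one for $T$ by averaging the measures over $T^0,\dots,T^{q-1}$.

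\textbf{Bruhat decomposition.} The stable and the unstable subgroup are
\[
 N:=\{g\in G\mid a_{-t}ga_t\to1\}\quad\text{and}\quad U:=\{g\in G\mid a_tga_{-t}\to1\},
\]
where $t\to+\infty$. Let $G=NAK$ be an Iwasawa decomposition, let $M$ be the centralizer of $A$ in $K$, and put $P:=NMA$. The group $MA$ normalizes $N$. Choose $\sigma\in K$ with $\sigma a_t\sigma^{-1}=a_{-t}$. Since $G$ has rank $1$, we have
\begin{equation}\label{eq:bruhat}
 G=PU\sqcup P\sigma,
\end{equation}
and multiplication maps $N\times M\times A\times U$ homeomorphically onto the open set $PU$ (see \cite[Chapter~VII]{Knapp}).

\textbf{Metric and measure on $U$.} Put $\varphi_t(u):=a_tua_{-t}$. We give $U$ a left-invariant Riemannian metric for which the eigenspaces of $\Ad_a$ are orthogonal. Let $|u|$ be the distance from $u$ to $1$, and let $B_r:=\{u\in U\mid |u|\le r\}$. Then $|uv|\le|u|+|v|$ and $|u^{-1}|=|u|$, and there is $\kappa>0$ with
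\[
 |\varphi_t(u)|\le e^{-\kappa t}|u|\qquad(t\ge0,\ u\in U).
\]
We abbreviate $h:=h_m(T)$. This number is the rate of volume expansion on $U$ (see \cite[Proposition~7.1]{EKP}), that is, the Haar measure $\lambda$ of $U$ satisfies
\[
 \lambda\big(\varphi_{-t}(E)\big)=e^{ht}\lambda(E)\qquad(t\in\R,\ E\subseteq U\text{ Borel}).
\]

\textbf{A closed horosphere.} Conjugating $\Gamma$ gives an isomorphic system. After a suitable conjugation, the set $\horo:=\Gamma\backslash\Gamma NM\subseteq\homsp$ has the following property.

\begin{lemma}\label{lem:horo}
The set $\horo$ is compact, and every compact set $Q\subseteq\homsp$ is disjoint from $\horo a_r$ for all sufficiently large $r$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is simple with trivial center. By Garland and Raghunathan \cite[Theorems~0.6 and~0.7]{GR}, we can conjugate $\Gamma$ so that $\Gamma\cap N$ is cocompact in $N$. Then $\horo=\Gamma\backslash\Gamma D$ for a compact set $D\subseteq NM$. Pick $\gamma\in\Gamma\cap N$, $\gamma\ne1$. For $p\in D$, the point $\Gamma pa_r$ is fixed by $a_{-r}p^{-1}\gamma pa_r\neq1$, and this element tends to $1$ as $r\to\infty$, uniformly in $p$. As $\Gamma$ is discrete, nontrivial elements close to $1$ fix no point of $Q$.

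In general, we divide $G$ by its largest compact normal subgroup $G_0\subseteq M$. The quotient is simple with trivial center, the map $\homsp\to\Gamma G_0\backslash G$ is proper and equivariant, and $\horo$ is the preimage of the corresponding set.
\end{proof}

\textbf{Entropy.} We fix a metric $d$ inducing the topology of $\homsp$. The variational principle states that the topological entropy of a continuous self-map of a compact metric space is the supremum of the entropies of its invariant probability measures \cite[Theorem~8.6]{Walters}. We also use that $\mu\mapsto h_\mu(T)$ is affine (\cite[Theorem~8.1]{Walters}, applied to the one-point compactification of $\homsp$).

\section{Construction of compact invariant sets}

For $R\in\N$ let $\tau_R(t)$ be the distance from $t$ to $R\Z$. For a compact set $C\subseteq G$ we define
\[
 \mc Z(R,C):=\bigcup_{j=0}^{R-1}\big\{y\in\homsp\ \big|\ ya_t\in\horo a_{\tau_R(t+j)}C\text{ for all }t\in\N_0\big\}.
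\]
This set is compact, and $T$ maps it into itself. Up to a bounded error, its orbits climb into the cusp for time $R/2$, descend for time $R/2$, and then start again.

\begin{prop}\label{prop:main}
There are a compact set $C\subseteq G$ and $c_0>0$ such that for all sufficiently large $R\in\N$ we have
\[
 \htop\big(T|_{\mc Z(R,C)}\big)\ge\frac h2+\frac{\log c_0}{R}.
\]
\end{prop}

We prepare the proof with three lemmas. Fix a compact set $W\subseteq U\setminus\{1\}$ with $\lambda(W)>0$. The first lemma says that a geodesic which has neither endpoint at the cusp descends with unit speed in both time directions.

\begin{lemma}\label{lem:tent}
There is a compact set $C_1\subseteq G$ such that $Wa_t\subseteq Na_{-|t|}C_1$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Since $P\cap U=\{1\}$, the set $W\sigma$ misses $P\sigma$. By \eqref{eq:bruhat}, $W\cup W\sigma$ is a compact subset of $PU$. Write its elements as $g=nbu$ with $n\in N$, $b\in MA$ and $u\in U$. For $t\ge0$ we have
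\[
 ga_{-t}=n\,a_{-t}\,b\varphi_t(u),
\]
and $b\varphi_t(u)$ lies in a compact set $C_0$ independent of $g$ and $t$. Hence $Wa_{-t}\subseteq Na_{-t}C_0$ and $Wa_t=W\sigma a_{-t}\sigma^{-1}\subseteq Na_{-t}C_0\sigma^{-1}$. Take $C_1:=C_0\cup C_0\sigma^{-1}$.
\end{proof}

Our excursions will start and end in the compact set
\[
 \compact:=\horo C_1.
\]
By the second lemma, a bounded unstable displacement makes any point of $\compact$ head straight into the cusp.

\begin{lemma}\label{lem:aim}
There is $L>0$ such that for each $x\in\compact$ we can find $u\in B_L$ and $s\in[-L,L]$ with $xu\in\horo a_s$.
\end{lemma}

\begin{proof}
Since $G$ is unimodular and $P$ is not, $P\backslash G$ has no $G$-invariant probability measure. Therefore $\Gamma\not\subseteq P$, and no coset $\Gamma g$ is contained in $P\sigma$. By \eqref{eq:bruhat}, every point of $\homsp$ has a representative in $PU$. Thus the open sets
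\[
 \horo\,\{a_s\mid |s|<L\}\,\{u\in U\mid|u|<L\},\qquad L>0,
\]
form an increasing cover of $\homsp$, and one of them contains $\compact$.
\end{proof}

We put $\rho:=L+\max_{w\in W}|w|$ and $C_2:=\{a_s\mid|s|\le L\}\,C_1$. The factor $\tfrac12$ appears in the third lemma.

\begin{lemma}\label{lem:branch}
There is $c_0>0$ such that for each integer $R\ge L$ and each $x\in\compact$ there is a set $E(x)\subseteq B_\rho$ with at least $c_0e^{hR/2}$ elements and the following properties.
\begin{enumerate}[{\rm (i)}]
\item\label{it:return} If $v\in E(x)$, then $xva_R\in\compact$, and $xva_t\in\horo a_{\tau_R(t)}C_2$ for $0\le t\le R$.
\item\label{it:sep} If $v,v'\in E(x)$ are distinct, then
\[
 |v^{-1}v'|\le2\rho e^{-\kappa(R-L)/2}\quad\text{and}\quad|\varphi_{-R}(v^{-1}v')|\ge5\rho.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u$ and $s$ from Lemma~\ref{lem:aim}, and let
\[
 r:=\frac{R-s}2\ge\frac{R-L}2\ge 0,\qquad V:=u\,\varphi_r(W)\subseteq B_\rho.
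\]
Any two elements of $V$ satisfy the first inequality in \eqref{it:sep}. Since $A$ normalizes $N$ and $\horo N=\horo$, Lemma~\ref{lem:tent} gives
\[
 xVa_t\subseteq\horo a_{s+r}Wa_{t-r}\subseteq\horo a_{s+r-|t-r|}C_1=\horo a_{\min\{s+t,\,R-t\}}C_1.
\]
The minimum equals $0$ for $t=R$, and for $0\le t\le R$ it differs from $\tau_R(t)=\min\{t,R-t\}$ by at most $L$. So \eqref{it:return} holds for all $v\in V$.

Let $E(x)$ be a maximal subset of $V$ satisfying the second inequality in \eqref{it:sep}. Then the balls $\varphi_{-R}(v)B_{5\rho}$, $v\in E(x)$, cover $\varphi_{-R}(V)$. Hence
\[
 \#E(x)\cdot\lambda(B_{5\rho})\ge\lambda\big(\varphi_{-R}(V)\big)=e^{h(R-r)}\lambda(W)\ge e^{h(R-L)/2}\lambda(W),
\]
and we may take $c_0:=e^{-hL/2}\lambda(W)/\lambda(B_{5\rho})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $C:=C_2B_{2\rho}$. As $\Gamma$ is discrete, there is $\delta>0$ such that no element of $B_\delta\setminus\{1\}$ fixes a point of the compact set $\compact B_{2\rho}$. Let $R\ge L$ be so large that
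\begin{equation}\label{eq:large}
 e^{-\kappa R}\le\tfrac12\quad\text{and}\quad 2\rho e^{-\kappa(R-L)/2}+4\rho e^{-\kappa R}\le\delta.
\end{equation}
Fix $x_0\in\compact$. We call a finite or infinite sequence $v_0,v_1,\dots$ \emph{admissible} if
\[
 v_k\in E(x_k),\quad\text{where}\quad x_{k+1}:=x_kv_ka_R.
\]
By Lemma~\ref{lem:branch}, all $x_k$ lie in $\compact$, and each finite admissible sequence can be extended by one term in at least $S:=c_0e^{hR/2}$ ways.

For an infinite admissible sequence we define
\[
 u_k:=v_k\,\varphi_R(v_{k+1})\,\varphi_{2R}(v_{k+2})\cdots\quad\text{and}\quad y_k:=x_ku_k.
\]
The product converges and $u_k\in B_{2\rho}$, because $|\varphi_{iR}(v_{k+i})|\le2^{-i}\rho$. From $u_k=v_k\varphi_R(u_{k+1})$ we get
\[
 y_ka_t=x_kv_ka_t\,\varphi_{R-t}(u_{k+1})\qquad(0\le t\le R).
\]
For $t=R$ this reads $T^Ry_k=y_{k+1}$. Together with Lemma~\ref{lem:branch}\eqref{it:return} it also shows that $y_ka_t\in\horo a_{\tau_R(t)}C$ for $0\le t\le R$. Thus $y_0\in\mc Z(R,C)$.

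It remains to separate these orbits. The set
\[
 F:=\{w\in B_\delta\mid|\varphi_{-R}(w)|\ge\rho\}
\]
is compact and does not contain $1$. By the choice of $\delta$, there is $\eps>0$ such that $d(y,yw)>\eps$ for all $y\in\compact B_{2\rho}$ and $w\in F$. Suppose that two infinite admissible sequences $(v_i)$ and $(v_i')$ first differ at the index $k$. Then $x_k=x_k'$, and hence $y_k'=y_kw$ with
\[
 w=u_k^{-1}u_k'=\varphi_R(u_{k+1})^{-1}\cdot v_k^{-1}v_k'\cdot\varphi_R(u_{k+1}').
\]
Lemma~\ref{lem:branch}\eqref{it:sep} and \eqref{eq:large} yield $|w|\le\delta$ and $|\varphi_{-R}(w)|\ge5\rho-2\rho-2\rho=\rho$. So $w\in F$, and
\[
 d\big(T^{kR}y_0,T^{kR}y_0'\big)=d(y_k,y_kw)>\eps.
\]
Now extend each admissible sequence of length $n$ to an infinite one. The resulting points $y_0$ form an $(nR,\eps)$-separated subset of $\mc Z(R,C)$ with at least $S^n$ elements. Since $\eps$ does not depend on $n$, the topological entropy is at least $\frac1R\log S$, as claimed.
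\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first treat the case in which all of the mass escapes.

\begin{lemma}\label{lem:measures}
There are $T$-invariant probability measures $\mu_R$ on $\homsp$, defined for all large $R\in\N$, which converge weak* to $0$ and satisfy $\liminf_{R\to\infty}h_{\mu_R}(T)\ge h/2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:main} and the variational principle, $\mc Z(R,C)$ carries a $T$-invariant probability measure $\mu_R$ with
\[
 h_{\mu_R}(T)\ge\frac h2+\frac{\log c_0-1}{R}.
\]
Let $Q\subseteq\homsp$ be compact. Lemma~\ref{lem:horo}, applied to $QC^{-1}$, provides $\ell\in\N$ such that $\horo a_rC\cap Q=\emptyset$ for $r>\ell$. The inequality $\tau_R(t)\le\ell$ holds for at most $2\ell+1$ residues $t$ modulo $R$. Hence, for each $y\in\mc Z(R,C)$, at most $2\ell+1$ of the points $y,Ty,\dots,T^{R-1}y$ lie in $Q$. Integrating over $y$, we obtain $R\,\mu_R(Q)\le2\ell+1$. As $\ell$ is independent of $R$, it follows that $\mu_R(Q)\to0$.
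\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_R$ be as in Lemma~\ref{lem:measures}. The measures $\frac12(m+\mu_R)$ converge to $\frac12m$, so \eqref{eq:EKP} gives
\[
 \tfrac12h+\tfrac12\limsup_{R\to\infty}h_{\mu_R}(T)\le\tfrac12h+\tfrac14h.
\]
Therefore $h_{\mu_R}(T)\to h/2$. Now put $\theta:=2c/h-1\in[0,1]$ and
\[
 \nu_R:=\theta m+(1-\theta)\mu_R.
\]
These $T$-invariant probability measures converge weak* to $\nu:=\theta m$, which has total mass $\theta$, and
\[
 h_{\nu_R}(T)=\theta h+(1-\theta)h_{\mu_R}(T)\longrightarrow\tfrac12(1+\theta)h=c.\qedhere
\]
\end{proof}

\end{document}
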